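\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.73,0.77}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\convp}{\xrightarrow[n\to\infty]{\mathrm{p}}}
\newcommand{\convsl}{\xrightarrow[n\to\infty]{\mathrm{sl}}}
\newcommand{\eqlaw}{\stackrel{\mathrm{law}}{=}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\sigma}

\title{A short proof of the central limit theorem for the\\
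volatility estimators of the Oscillating Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lejay and Pigato proved that the realized variance estimators of the two
volatilities of an Oscillating Brownian Motion converge stably, at rate
$\sqrt n$, to a Gaussian mixture shifted by a multiple of the local time. We
give a short and elementary proof. The error splits into a weighted sum of
centered chi-square variables and a sum over the time steps during which the
path touches zero. The classical central limit theorem handles the first sum,
and one variance bound handles the second. The same argument covers the
estimator without asymptotic bias. We also correct the law of one auxiliary
variable in the explicit form of the limit.
\end{abstract}

\noindent{\small\emph{Keywords}: Oscillating Brownian Motion, realized
variance, stable convergence, local time, occupation time.}

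\section{Introduction}

The Oscillating Brownian Motion (OBM) of J.~Keilson and J.A.~Wellner \cite{kw}
is the basic example of a diffusion with a discontinuous coefficient. It solves
$\mathrm{d}Y_t=\s(Y_t)\vd W_t$, where $\s$ equals $\s_+$ on $[0,\infty)$ and
$\s_-$ on $(-\infty,0)$. Given the values of $Y$ at the times $i/n$ in $[0,1]$,
A.~Lejay and P.~Pigato \cite{lp} estimate $\s_+^2$ by the realized variance of
the positive part $Y^+$, divided by the fraction of nonnegative observations.
Their main theorem is a stable central limit theorem for this estimator, with a
bias proportional to the local time $L$ of $Y$ at zero.

Their proof writes $Y^+$ as a martingale plus $L/2$ and expands the squared
increments. The martingale is treated by the stable limit theorem for realized
variances in \cite{jp}. Three further limits are then needed at the scale
$n^{-1/2}$: for the squared increments of $L$, for the products of the
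increments of $L$ and $Y^+$, and for the discretization error of the occupation
time \cite[Sections~4.2--4.4]{lp}. Each is split into a compensator and a
martingale. Each relies on a theorem of convergence to the local time, due to
J.~Jacod \cite{j1} for regular diffusions and to A.~Lejay, E.~Mordecki and
S.~Torres \cite{lmt} for the Skew Brownian Motion.

That theory has since been developed further. S.~Mazzonetto \cite{maz} treats
functions of two consecutive observations and finds the rate of convergence to
the local time. A.~Anagnostakis and S.~Mazzonetto \cite{am} allow a sticky
threshold and obtain consistent estimators of $\s_\pm$. J.~Brutsche, S.~Hahn and
A.~Rohde \cite{bhr} prove that maximum likelihood estimates $\s_\pm$ at rate
$\sqrt n$ when the threshold is unknown. For the central limit theorem
considered here, the proof in \cite{lp} is the only one we know of.

We use a different decomposition, in which none of the three limits above
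occurs. On a time step during which $Y$ does not touch zero,
\begin{equation}\label{idea}
(Y^+_{i/n}-Y^+_{(i-1)/n})^2=\s_+^2\,\one(Y_{(i-1)/n}\geq0)\,(W_{i/n}-W_{(i-1)/n})^2 .
\end{equation}
Centering the right-hand side produces the \emph{discrete} occupation time,
which is already the denominator of the estimator. So no rate is needed for the
occupation time. The difference between the two sides of \eqref{idea} is a
functional of the path over one step, which vanishes unless zero is touched. The
increment of $L$ is a functional of the same kind. A suitable linear combination
of the two has mean zero under the speed measure, and a direct variance bound
shows that its sum is negligible. This gives the bias.

The tools are not new. Freezing the volatility at the start of each step is
standard \cite{jp}, although the resulting error is usually negligible, which it
is not here. The faster decay of the semigroup on functions of zero integral is
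the mechanism of \cite{j1}, also used in \cite{lmt,maz}. The coefficient of the
local time is written as a mean under the speed measure in \cite{maz}. Our
contribution is to apply these ideas directly to the error in \eqref{idea} and
to $L$ itself. As a result, we quote no theorem on the approximation of local
times and no martingale limit theorem. The stable convergence follows from the
transition density of the OBM, textbook stochastic calculus \cite{ry} and the
central limit theorem for i.i.d.\ vectors. As in \cite{lp}, the known joint law
of the local and occupation times then serves to make the limit explicit.

\subsection*{Content of the paper}

Section~\ref{sec:obm} collects the classical facts that we use.
Section~\ref{sec:results} states the theorems of Lejay and Pigato, with two
corrections explained in Remark~\ref{rem:corr}. The proofs are in
Section~\ref{sec:proofs}. All references to \cite{lp} are to its arXiv version.

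\subsection*{Notations}

We keep the notation of \cite{lp}. Thus $x^\pm=\max(\pm x,0)$, and for processes
$Z,Z'$ we put $Z_{i,n}=Z_{i/n}$,
\[
[Z,Z']^n_1=\sum_{i=1}^n(Z_{i,n}-Z_{i-1,n})(Z'_{i,n}-Z'_{i-1,n}),\qquad [Z]^n_1=[Z,Z]^n_1 .
\]
Arrows marked p and sl denote convergence in probability and stable convergence.
We set $\chi_+(y)=\one(y\geq0)$, $\chi_-(y)=\one(y<0)$ and
$\varphi_t(z)=(2\pi t)^{-1/2}e^{-z^2/(2t)}$. A constant $C$ may change from line
to line, and depends only on $\s_\pm$ and on the functional under study.

\section{Oscillating Brownian Motion}\label{sec:obm}

Fix $\s_+,\s_->0$ and put
\[
\s=\s_+\chi_++\s_-\chi_-,\qquad \kappa=\frac{\s_+\s_-}{\s_++\s_-},\qquad
\gamma=\frac{2\sqrt2}{3\sqrt\pi}\,\kappa .
\]
On a space $(\Omega,\cF,\PR)$, take a Brownian motion $W$ with completed natural
filtration $(\cG_t)$. By \cite{legall}, the equation
\begin{equation}\label{obm}
Y_t=Y_0+\int_0^t\s(Y_s)\vd W_s
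\end{equation}
has a unique strong solution. We write $\PR_x$ and $\E_x$ when $Y_0=x$, and omit
the index when $x=0$. Let $\tau$ be the first time at which $Y$ equals zero, and
let $Q^\pm_1=\int_0^1\chi_\pm(Y_s)\vd s$. The local time $L=L(Y)$ at zero
satisfies Tanaka's formula
\begin{equation}\label{tanaka}
Y^\pm_t=Y_0^\pm\pm\int_0^t\chi_\pm(Y_s)\vd Y_s+\tfrac12L_t .
\end{equation}

With $a=|x|/\s(x)$ and $b=|y|/\s(y)$, the transition density found in \cite{kw}
reads
\begin{equation}\label{density}
p(t,x,y)=\frac{2\kappa}{\s(y)^2}\,\varphi_t(a+b)
+\frac{\one(xy>0)}{\s(y)}\bigl(\varphi_t(a-b)-\varphi_t(a+b)\bigr).
\end{equation}
Up to time $\tau$ we have $Y=x+\s(x)W$. By the reflection principle,
$\PR_x(\tau\leq1)\leq e^{-a^2/2}$, and the second term of \eqref{density} is the
density of $Y_t$ on $\{\tau>t\}$. The first term is therefore its density on
$\{\tau\leq t\}$. Since $\varphi_t\leq t^{-1/2}$ and $|\varphi_t'|\leq t^{-1}$,
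we also have, for all $x,y$ and $t>0$,
\begin{equation}\label{bounds}
p(t,x,y)\leq\frac{C}{\sqrt t},\qquad
\Bigl|p(t,x,y)-\frac{2\kappa\,\varphi_t(a)}{\s(y)^2}\Bigr|\leq\frac{C|y|}{t}.
\end{equation}

Let now $Y_0=0$. Then $X=Y/\s(Y)$ is a Skew Brownian Motion with
$\PR(\pm X_1>0)=q_\pm:=\kappa/\s_\pm$ and symmetric local time
$L(X)=L/(2\kappa)$; see \cite{le}. By the identity of M.~Barlow, J.~Pitman and
M.~Yor \cite{bpy}, the pair $(Q_1^+,Q_1^-)/L_1(X)^2$ has the law of
$(q_+^2/\cN^2,\,q_-^2/{\cN'}^2)$, where $\cN,\cN'$ are independent standard
Gaussian variables. In terms of $Y$,
\begin{equation}\label{bpy}
\Bigl(\frac{L_1}{2\s_+\sqrt{Q_1^+}},\ \frac{L_1}{2\s_-\sqrt{Q_1^-}}\Bigr)\eqlaw(|\cN|,|\cN'|).
\end{equation}
Up to a change of variables, this is the joint density that \cite{lp} takes from
\cite{abtww}. In particular, $0<Q_1^+<1$ almost surely.

\section{Main results}\label{sec:results}

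\subsection{The stable convergence}

Let $Z_n$ be random vectors on $(\Omega,\cF,\PR)$, and $Z$ a random vector on an
extension of this space. Following A.~R\'enyi \cite{renyi}, we say that $Z_n$
converges stably to $Z$ when $\E[Vf(Z_n)]\to\E[Vf(Z)]$ for every bounded
$\cF$-measurable $V$ and every bounded Lipschitz $f$. By truncation, the same
then holds for integrable $V$. If moreover $A_n\to A$ in probability, then
$(A_n,Z_n)$ converges stably to $(A,Z)$, and one may apply any map that is almost
surely continuous at $(A,Z)$; see \cite[Section~2.2.1]{jp}. Below, $\bar B$ is a
Brownian motion independent of $\cF$, defined on a product extension.

\subsection{Estimators for the two volatilities}

The estimators of \cite{lp} are the nonnegative numbers $\hat\s^n_\pm$ and
$m^n_\pm$ given by
\[
(\hat\s^n_\pm)^2=\frac{[Y^\pm]^n_1}{\bar Q^n_1(Y,\pm)},\qquad
(m^n_\pm)^2=\frac{\pm[Y^\pm,Y]^n_1}{\bar Q^n_1(Y,\pm)},\qquad\text{where}\quad
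\bar Q^n_1(Y,\pm)=\frac1n\sum_{i=1}^n\chi_\pm(Y_{i,n}).
\]
We set them to $0$ when the denominator vanishes. Their limits involve
\[
M_\pm=\frac{\sqrt2\,\s_\pm^2}{Q_1^\pm}\int_0^1\one(\pm Y_s>0)\vd\bar B_s .
\]

\begin{theorem}[{\cite[Theorem~3.1]{lp}}]\label{thm:main}
Let $Y$ solve \eqref{obm} with $Y_0=0$.
\begin{itemize}
\item[\textup{(i)}] The pair $(\hat\s^n_+,\hat\s^n_-)$ converges in probability to
$(\s_+,\s_-)$.
\item[\textup{(ii)}] We have
\begin{equation}\label{clt}
\sqrt n\begin{pmatrix}(\hat\s^n_+)^2-\s_+^2\\[1mm](\hat\s^n_-)^2-\s_-^2\end{pmatrix}
\convsl\begin{pmatrix}M_+\\[1mm]M_-\end{pmatrix}
-\frac{2\sqrt2}{3\sqrt\pi}\,\frac{\s_+\s_-}{\s_++\s_-}\,L_1
\begin{pmatrix}1/Q_1^+\\[1mm]1/Q_1^-\end{pmatrix}.
\end{equation}
With $r=\s_+/\s_-$, the limit has the law of
\begin{equation}\label{explicit}
\begin{pmatrix}
\dfrac{\sqrt2\,\s_+^2}{\sqrt\Lambda}\Bigl(\cN_1-\dfrac{8}{3\sqrt\pi}\,\dfrac{1}{r+1}\,
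\dfrac{\xi\sqrt{1-\Lambda}}{\sqrt{1-\Lambda+\Lambda r^2}}\Bigr)\\[5mm]
\dfrac{\sqrt2\,\s_-^2}{\sqrt{1-\Lambda}}\Bigl(\cN_2-\dfrac{8}{3\sqrt\pi}\,\dfrac{1}{1/r+1}\,
\dfrac{\xi\sqrt{\Lambda}}{\sqrt{\Lambda+(1-\Lambda)/r^2}}\Bigr)
\end{pmatrix}.
\end{equation}
Here $\cN_1,\cN_2,\xi,\Lambda$ are independent, $\cN_1$ and $\cN_2$ are standard
Gaussian, $\xi>0$ with $2\xi^2\sim\exp(1)$, and $\Lambda$ has the density
\begin{equation}\label{arcsine}
\frac{1}{\pi\sqrt{u(1-u)}}\,\frac{r}{1-(1-r^2)u},\qquad 0<u<1 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.5]{lp}}]\label{thm:unbiased}
Under the same assumption, and jointly with \eqref{clt},
\begin{equation}\label{clt2}
\sqrt n\begin{pmatrix}(m^n_+)^2-\s_+^2\\[1mm](m^n_-)^2-\s_-^2\end{pmatrix}
\convsl\begin{pmatrix}M_+\\[1mm]M_-\end{pmatrix}.
\end{equation}
The limit has the law of
$\bigl(\sqrt2\,\s_+^2\cN_1/\sqrt\Lambda,\ \sqrt2\,\s_-^2\cN_2/\sqrt{1-\Lambda}\bigr)$.
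\end{theorem}

\begin{remark}\label{rem:corr}
The stable limit \eqref{clt} is exactly that of \cite{lp}. Two other points of the
statements given there have to be corrected.

First, \eqref{explicit} is stated in \cite{lp} with $\xi\sim\exp(1)$, although
the density computed in its proof is of Rayleigh type. The Brownian case
$\s_\pm=1$ provides a check. There \eqref{explicit} comes from the representation
$L_1=4\xi\sqrt{\Lambda(1-\Lambda)}$, which gives $\E L_1=4\E[\xi]/\pi$. As
$\E L_1=\sqrt{2/\pi}$, we need $\E\xi=\sqrt{\pi/8}$. This holds for the law in
Theorem~\ref{thm:main} and fails for $\exp(1)$.

Second, the minus sign in the definition of $m^n_-$ is absent from \cite{lp}. It
is needed because $[Y^-,Y]^n_1\leq0$.
\end{remark}

\subsection{The OBM with drift}

\begin{corollary}[{cf.\ \cite[Corollary~3.8]{lp}}]\label{cor:drift}
Let $\mu$ be bounded and measurable. The convergences \eqref{clt} and
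\eqref{clt2} also hold for the solution of
$\mathrm{d}Y_t=\mu(Y_t)\vd t+\s(Y_t)\vd W_t$, $Y_0=0$, with its own local and
occupation times.
\end{corollary}

\section{Proofs of the convergence theorems}\label{sec:proofs}

The first two subsections deal with the time steps that touch zero, and the third
with the Gaussian part.

\subsection{A variance bound}

Let $F$ be a real measurable function of $(Y_s,W_s,L_s)_{s\in[0,1]}$. We call $F$
\emph{local} if, under every $\PR_x$, it vanishes on $\{\tau>1\}$, and if
$\sup_x\E_xF^4<\infty$. Local functionals form a vector space. By the
Cauchy--Schwarz inequality, they satisfy
\begin{equation}\label{tail}
\E_x\bigl[|F|+F^2\bigr]\leq C\,\PR_x(\tau\leq1)^{1/2}\leq Ce^{-x^2/C}.
\end{equation}
Let $F_{i,n}$ be the value of $F$ on the rescaled $i$-th piece of the path,
\[
\sqrt n\,\bigl(Y_{(i-1+s)/n},\ W_{(i-1+s)/n}-W_{i-1,n},\ L_{(i-1+s)/n}-L_{i-1,n}\bigr)_{s\in[0,1]},
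\]
and set
\[
S_n(F)=\frac1{\sqrt n}\sum_{i=1}^nF_{i,n},\qquad
\nu(F)=\int_\R\E_x[F]\,\frac{\mathrm{d}x}{\s(x)^2}.
\]
The variable $F_{i,n}$ is $\cG_{i/n}$-measurable. Since $\s(\sqrt n\,y)=\s(y)$,
the process $(\sqrt n\,Y_{t/n})_{t\geq0}$ is again an OBM, driven by
$\sqrt n\,W_{t/n}$ and with local time $\sqrt n\,L_{t/n}$. Hence, given
$\cG_{(i-1)/n}$, the law of $F_{i,n}$ is that of $F$ under $\PR_x$ with
$x=\sqrt n\,Y_{i-1,n}$.

\begin{lemma}\label{lem:var}
If $F$ is local and $\nu(F)=0$, then $\E[S_n(F)^2]\leq Cn^{-1/2}\log n$ for
$n\geq2$.
\end{lemma}

\begin{proof}
Put $f(y)=\E_yF$ and $g(y)=\E_y[|F|+F^2]$. For every $x$ and every integer
$k\geq0$,
\[
\E_x\,g(Y_k)\leq\frac{C}{\sqrt{k+1}},\qquad |\E_xf(Y_k)|\leq\frac{C}{k+1}.
\]
For $k=0$ this follows from \eqref{tail}. For $k\geq1$, integrate the two bounds
\eqref{bounds} against $g$ and $|f|$ respectively, and use \eqref{tail} and
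$\int f(y)\s(y)^{-2}\vd y=\nu(F)=0$. The Markov property now gives, for $i<j$,
\[
\E\bigl[|F_{i,n}|+F_{i,n}^2\bigr]\leq\frac{C}{\sqrt i},\qquad
\bigl|\E[F_{j,n}\mid\cG_{i/n}]\bigr|\leq\frac{C}{j-i}.
\]
Expanding the square,
\[
\E[S_n(F)^2]\leq\frac Cn\sum_{i=1}^n\frac1{\sqrt i}\Bigl(1+\sum_{j=i+1}^n\frac1{j-i}\Bigr)
\leq\frac{C\log n}{\sqrt n}.\qedhere
\]
\end{proof}

\subsection{The local time term}

Besides $L_1$, we need the error in \eqref{idea} and a term that records changes
of sign:
\[
D_\pm=(Y_1^\pm-Y_0^\pm)^2-\s_\pm^2\,\chi_\pm(Y_0)\,W_1^2,\qquad K=(Y_0Y_1)^- .
\]

\begin{lemma}\label{lem:means}
The functionals $L_1$, $K$ and $D_\pm$ are local, with $\nu(L_1)=1$,
$\nu(K)=\gamma$ and $\nu(D_\pm)=-\gamma$. Consequently,
\begin{equation}\label{bias}
S_n(K)\convp\gamma L_1\qquad\text{and}\qquad S_n(D_\pm)\convp-\gamma L_1 .
\end{equation}
\end{lemma}

\begin{proof}
On $\{\tau>1\}$, the path keeps its sign and $Y_1-Y_0=\s(Y_0)W_1$, so all four
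functionals vanish. Since $\s$ is bounded, the Burkholder--Davis--Gundy
inequality and \eqref{tanaka} bound each moment of $Y_1-Y_0$ and of $L_1$
uniformly in $x$. As $K$ and $|D_\pm|$ are at most $(Y_1-Y_0)^2+CW_1^2$, the four
functionals are local.

Write $J[h]=\int_0^\infty\!\int_0^\infty h(a,b)\,\varphi_1(a+b)\vd a\vd b$.
Integrating first along the segments $a+b=z$, we get
\[
J[b]=\int_0^\infty\frac{z^2}2\varphi_1(z)\vd z=\frac14,\qquad
I:=J[ab]=\int_0^\infty\frac{z^3}6\varphi_1(z)\vd z=\frac1{3\sqrt{2\pi}},
\]
and $J[a^2]=J[b^2]=2I$. Note that $\gamma=4\kappa I$. For $h\geq0$, the first term
of \eqref{density} gives
\begin{equation}\label{nu}
\nu\bigl(h(Y_0,Y_1)\one(\tau\leq1)\bigr)
=\sum_{\delta,\varepsilon\in\{+,-\}}\frac{2\kappa}{\s_\delta\s_\varepsilon}\,
J\bigl[h(\delta\s_\delta a,\ \varepsilon\s_\varepsilon b)\bigr].
\end{equation}
Taking expectations in \eqref{tanaka}, for $Y^-$ if $x>0$ and for $Y^+$ if $x<0$,
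we find $\E_xL_1=2\E_x[|Y_1|\one(xY_1<0)]$. Thus \eqref{nu} yields
\[
\nu(L_1)=\frac{4\kappa}{\s_+\s_-}(\s_++\s_-)J[b]=1,\qquad
\nu(K)=4\kappa J[ab]=\gamma .
\]
Since $\kappa\s_+/\s_-=\s_+-\kappa$, it also yields
\[
\nu\bigl((Y_1^+-Y_0^+)^2\one(\tau\leq1)\bigr)
=2\kappa J[(a-b)^2]+2\kappa\frac{\s_+}{\s_-}J[a^2+b^2]=8\s_+I-4\kappa I .
\]
When $Y_0=\s_+a>0$, the time $\tau$ is the first zero of $a+W$. By the reflection
principle, $a+W_1$ has the density $z\mapsto\varphi_1(a+|z|)$ on
$\{\tau\leq1\}$. Setting $z=\pm b$,
\[
\nu\bigl(\s_+^2\chi_+(Y_0)W_1^2\,\one(\tau\leq1)\bigr)=\s_+J[(a-b)^2+(a+b)^2]=8\s_+I .
\]
Subtracting, $\nu(D_+)=-4\kappa I=-\gamma$. Replacing $(Y,W)$ by $(-Y,-W)$
exchanges $\s_+$ and $\s_-$ and leaves $\gamma$ unchanged, so $\nu(D_-)=-\gamma$.

Finally, $S_n(L_1)=L_1$, because the sum telescopes. Hence \eqref{bias} is
Lemma~\ref{lem:var} applied to $K-\gamma L_1$ and to $D_\pm+\gamma L_1$.
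\end{proof}

\subsection{The Gaussian term}

For a process $H$, set
\[
U_n(H)=\frac1{\sqrt n}\sum_{i=1}^nH_{i-1,n}\,\zeta_{i,n},\qquad
\zeta_{i,n}=n(W_{i,n}-W_{i-1,n})^2-1 .
\]
The next lemma and its proof by step functions are classical (compare
\cite{rootzen,jp}). We include the argument for completeness.

\begin{lemma}\label{lem:gauss}
Let $H$ be a bounded adapted process with values in $\R^2$ whose paths are,
almost surely, continuous at almost every time. Then $U_n(H)$ converges stably
to $\sqrt2\int_0^1H_s\vd\bar B_s$.
\end{lemma}

\begin{proof}
Let $B^n_t=n^{-1/2}\sum_{i\leq\lceil nt\rceil}\zeta_{i,n}$. The pairs
$(\sqrt n(W_{i,n}-W_{i-1,n}),\zeta_{i,n})$, $i\leq n$, are independent copies of
$(\cN,\cN^2-1)$, which is centered with covariance matrix $\mathrm{diag}(1,2)$.
By the central limit theorem, the finite-dimensional laws of $(W,B^n)$ converge
to those of $(W,\sqrt2\bar B)$. Bounded continuous functions of finitely many
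values of $W$ are dense in $L^1(\cG_1)$, and any test variable $V$ can be
replaced by $\E[V\mid\cG_1]$. So $B^n$ converges stably to $\sqrt2\bar B$ on every
finite set of times. For the step process $H^k_s=H_{\lfloor ks\rfloor/k}$, it
follows that
\[
U_n(H^k)=\sum_{j=0}^{k-1}H_{j/k}\bigl(B^n_{(j+1)/k}-B^n_{j/k}\bigr)
\convsl\sqrt2\int_0^1H^k_s\vd\bar B_s .
\]
The terms of $U_n(H-H^k)$ are orthogonal, and the paths of $H-H^k$ are Riemann
integrable. By dominated convergence,
\[
\E|U_n(H)-U_n(H^k)|^2=\frac2n\sum_{i=1}^n\E|H_{i-1,n}-H^k_{i-1,n}|^2
\xrightarrow[n\to\infty]{}2\,\E\int_0^1|H_s-H^k_s|^2\vd s .
\]
The right-hand side equals $\E|\sqrt2\int_0^1(H_s-H^k_s)\vd\bar B_s|^2$, and it
tends to $0$ as $k\to\infty$. Since the test functions are Lipschitz, we conclude
by letting $n\to\infty$ and then $k\to\infty$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
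The definitions of $U_n$, $S_n$ and $D_\pm$ give the identity
\begin{equation}\label{key}
\sqrt n\bigl([Y^\pm]^n_1-\s_\pm^2\bar Q^n_1(Y,\pm)\bigr)
=\s_\pm^2U_n(\chi_\pm(Y))+S_n(D_\pm)+\s_\pm^2\,\frac{\chi_\pm(Y_0)-\chi_\pm(Y_1)}{\sqrt n}.
\end{equation}
The process $H=(\chi_+(Y),\chi_-(Y))$ is continuous outside the zero set of $Y$.
This set is almost surely Lebesgue-null, because $Y_t$ has a density for $t>0$.
So Lemma~\ref{lem:gauss} applies to $H$. Together with \eqref{bias}, it shows that
\eqref{key} converges stably, jointly for the two signs, to
$Q_1^\pm M_\pm-\gamma L_1$. The Riemann sums $\bar Q^n_1(Y,\pm)$ converge almost
surely to $Q_1^\pm>0$. Dividing by them proves \eqref{clt}, which implies~(i).

It remains to identify the law. Given $\cF$, the two integrals defining $M_\pm$
are independent centered Gaussian variables with variances $Q_1^\pm$. With
$\Lambda=Q_1^+$, we therefore have
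\begin{equation}\label{mixture}
M_+=\frac{\sqrt2\,\s_+^2}{\sqrt\Lambda}\,\cN_1,\qquad
M_-=\frac{\sqrt2\,\s_-^2}{\sqrt{1-\Lambda}}\,\cN_2,
\end{equation}
where $(\cN_1,\cN_2)$ is a standard Gaussian vector independent of $\cF$. Write
the left-hand side of \eqref{bpy} in polar coordinates as
$2\xi(\cos\alpha,\sin\alpha)$. Then $\xi$ and $\alpha$ are independent,
$2\xi^2\sim\exp(1)$, and $\alpha$ is uniform on $(0,\pi/2)$. Moreover,
\[
\alpha=\arctan\Bigl(r\sqrt{\frac{\Lambda}{1-\Lambda}}\Bigr),\qquad
L_1=\frac{4\s_+\s_-\,\xi\sqrt{\Lambda(1-\Lambda)}}{\sqrt{\Lambda\s_+^2+(1-\Lambda)\s_-^2}}.
\]
The first relation shows that $\Lambda$ is independent of $\xi$ and, by
differentiation, that its density is \eqref{arcsine}. Inserting the second
relation and \eqref{mixture} in \eqref{clt} gives \eqref{explicit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbiased}]
For all real $x,y$ we have $\pm(y^\pm-x^\pm)(y-x)=(y^\pm-x^\pm)^2+(xy)^-$. Hence
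\[
\pm\sqrt n\,[Y^\pm,Y]^n_1=\sqrt n\,[Y^\pm]^n_1+S_n(K).
\]
Passing from $\hat\s^n_\pm$ to $m^n_\pm$ thus adds $S_n(K)$ to \eqref{key}. By
\eqref{bias}, this cancels the local time in the limit, which proves
\eqref{clt2} jointly with \eqref{clt}. The law of the limit is given by
\eqref{mixture}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:drift}}

As in \cite{lp}, we use Girsanov's theorem. The estimators are functions of the
path of $Y$, and the limits are functions of this path and of $\bar B$. After
conditioning the test variable on the path, the claim depends only on the law of
$Y$. The solution with drift has the law of the OBM under the probability
$G\cdot\PR$, where
\[
G=\exp\Bigl(\int_0^1\frac{\mu}{\s}(Y_s)\vd W_s-\frac12\int_0^1\frac{\mu^2}{\s^2}(Y_s)\vd s\Bigr).
\]
This equivalent change of measure does not alter the variables $L_1$ and
$Q_1^\pm$, and $\bar B$ remains a Brownian motion independent of $\cF$. It is
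then enough to apply \eqref{clt} and \eqref{clt2} with the integrable test
variable $GV$ in place of $V$. \qed

\end{document}
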